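# Obtaining planarity by $k$ edge contractions in time $2^{O(k)}n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that decides in time $2^{O(k)}n$ whether an $n$-vertex graph can be made planar by at most $k$ edge contractions. The best previous bound was $2^{O(k^9)}n^2$.

## 1. Introduction

Planar Contraction asks whether a given $n$-vertex graph can be made planar by at most $k$ edge contractions. The problem is NP-complete [2]. The following algorithms are known.

| Authors | Running time |
|---|---|
| Golovach, van 't Hof and Paulusma [10] | $f(k,\varepsilon)\,n^{2+\varepsilon}$ |
| Abello, Klavík, Kratochvíl and Vyskočil [1], independently | $f(k)\,n^2$ |
| Morelle, Sau and Thilikos [17] | $2^{O(k^9)}n^2$ |

The first two use Courcelle's theorem. The third is a special case of a general result on modification to graphs of bounded genus, and is to our knowledge the best previous bound. We improve both of its factors.

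**Theorem 1.** *There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $k$, decides in time $2^{O(k)}n$ whether $G$ can be made planar by at most $k$ edge contractions. If so, it returns a minimum set of edges to contract.*

As far as we know, neither an $f(k)\,n$ algorithm nor a $2^{O(k)}n^{O(1)}$ algorithm was known. For comparison, planarization by vertex deletion can be solved in time $2^{O(k\log k)}n$ [13], and a single-exponential algorithm for it is listed as open in [14]. The constant in our exponent is absolute. We obtain it from a well-quasi-ordering argument and do not give its value.

**Outline.** We uncontract edges one at a time while maintaining an optimal solution. An exchange argument confines each update to the surroundings of a set of $O(k)$ vertices whose identification gives a planar graph (Section 7). This reduces the treewidth to $O(k)$.

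Treewidth $O(k)$ alone is not enough, since a bag already has $2^{\Theta(k\log k)}$ partitions. The main new tool is a *frame*, an embedding which certifies that only $2^{O(k)}$ partitions and small rooted minors can occur at any bag. A frame can be found with $O(k)$ bits of guessing (Section 5), and it makes dynamic programming single-exponential (Section 6). A shrinking recursion then gives linear time (Section 8).

**Borrowed ideas.** Lemma 2 is a variant of the planarity criteria in [10, 13, 14]. Representatives of linear size appear in [9, 3]. We prove the version we need, in which the representative is a rooted minor and roots may be identified. The bottom-up marking in Lemma 7 is in the spirit of [15, 14]. We also use non-crossing partitions as in [7], the rank-based approach [5], iterative compression [18], and recursion in the style of Bodlaender [4].

## 2. Preliminaries

Graphs are simple unless called multigraphs. The *size* of $G$ is $\|G\|=|V(G)|+|E(G)|$. A vertex set is *connected* if it is nonempty and induces a connected subgraph. Running times refer to the word RAM.

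Let $F\subseteq E(G)$. We write $u\sim_F v$ if $u$ and $v$ are joined by a path with all its edges in $F$. The partition that $\sim_F$ induces on a vertex set $B$ is denoted $F|B$. We say that $F$ *touches* a vertex set if some edge of $F$ has an end in it. The finest common coarsening of two partitions is denoted $\rho\vee\rho'$.

For a partition $\pi$ of a set of vertices, $G/\pi$ is obtained by identifying each class to one vertex and removing loops and parallel edges. We define $G/F$ in the same way from $\sim_F$, and $G/(F,\pi)$ from the equivalence relation generated by both. For a connected set $X$, the graph $G/X$ is obtained by contracting $X$.

For nonempty $B\subseteq V(G)$, the multigraph $G\odot B$ is obtained by identifying all of $B$ to one vertex, always called $z$, and **keeping every edge**.

A *solution* is an edge set $F$ such that $G/F$ is planar, and $\operatorname{opt}(G)$ is the least size of a solution. Supersets of solutions are solutions, and contraction never increases $\operatorname{opt}$. We regard edges of a contraction of $G$ as edges of $G$ by choosing preimages. To *solve* $(G,k)$ means to return a minimum solution if $\operatorname{opt}(G)\le k$, and to reject otherwise.

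We use the following standard facts.

* **(P1)** Planarity testing and embedding take linear time [11]. Isomorphism of planar graphs, also with labelled vertices, can be tested in polynomial time [12].
* **(P2)** Suppose a planar bipartite graph has sides $S,T$, and all vertices of $T$ have degree at least 3. Then $|T|\le2|S|$ and there are at most $6|S|$ edges. This follows from Euler's formula.
* **(P3)** A planar graph with no $g\times g$ grid minor has treewidth $O(g)$ [20]. A graph of treewidth $w$ has, for every vertex set $B$, a separation of order at most $w+1$ with at most $2|B|/3$ vertices of $B$ strictly on each side.
* **(P4)** For every $\varepsilon>0$ there is $r_0$ such that every $n$-vertex planar graph has a set of at most $\varepsilon n$ vertices whose removal leaves components with at most $r_0$ vertices [16].
* **(P5)** There are $2^{O(s)}$ rooted planar maps with at most $s$ edges [21]. Hence there are $2^{O(s)}$ planar rotation systems of size at most $s$, up to isomorphism.
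* **(P6)** In every infinite sequence of graphs, some graph is a minor of a later one [19].

## 3. Gluing and layerings

**Lemma 2.** *Let $X,Y_1,\dots,Y_r$ be disjoint connected sets in $G$. Suppose each $N(Y_j)$ lies in a connected set disjoint from $X\cup Y_1\cup\dots\cup Y_r$. If $G/X$ and $G/Y_1/\cdots/Y_r$ are planar, then $G$ is planar.*

*Proof.* The case $r=0$ is trivial. For $r>1$, induction shows that $G/Y_1$ is planar. So it suffices to treat a single set $Y$. We may assume that $G$ is connected, since a component that avoids $X$ or avoids $Y$ is planar.

Enlarging $X$ to a bigger connected set keeps $G/X$ planar. Add to $X$ all components of $G-X-Y$ except the one containing $N(Y)$. Let $y$ be the image of $Y$ in $G/Y$. Then $(G/Y)-X$ is connected and $y$ is not a cutvertex of it, so $y$ lies in a unique block $K$.

Each component of $(G/Y)-X-V(K)$ has exactly one neighbour in $K$, and this neighbour is not $y$. Add to $X$ those components that are adjacent to $X$. Each remaining component is attached to the rest of $G$ at a single vertex and forms a planar graph with it, so we may delete it.

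Now $(G/Y)-X=K$, and $A=N(X)$ is contained in $V(K)\setminus\{y\}$. If $|A|=1$, then $G$ consists of two planar graphs sharing one vertex. Otherwise $K$ is 2-connected. In an embedding of $G/Y$, the set $X$ then lies in a face of $K$ bounded by a cycle $D$ that contains $A$. So $G[X]$ and its edges to $A$ can be drawn in a disc, with $A$ on the boundary in the order given by $D$.

In an embedding of $G/X$, the image $x$ of $X$ has one edge to each vertex of $A$. Contracting $Y$ does not change the cyclic order of these edges. After this contraction, $D$ is a cycle that contains $A$ and avoids $x$. So the order at $x$ agrees with the order on $D$, up to reversal. In the embedding of $G/X$, replace a thin disc around the star at $x$ by the disc drawing above, reflected if necessary. This embeds $G$. ∎

A *layering* of a connected graph $G$ is a partition $L_0,L_1,\dots$ of its vertices, with $L_0\ne\emptyset$, such that:

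1. every edge lies within a layer or joins consecutive layers;
2. for $i\ge1$, the neighbourhood of each component of $G[L_{>i}]$ lies in a connected subset of $L_i$.

Here $L_{>i}=\bigcup_{j>i}L_j$, and similarly for $L_{<i}$ and $L_{\ge i}$. We write $E_{<i}$ and $E_{>i}$ for the edge sets of $G[L_{<i}]$ and $G[L_{>i}]$.

**Lemma 3 (mixing).** *Fix a layering of $G$ and an index $i\ge2$. Let $F_1\subseteq E_{<i}$ and $F_2\subseteq E_{>i}$. If $F_1\cup E_{>i}$ and $E_{<i}\cup F_2$ are solutions, then so is $F_1\cup F_2$.*

*Proof.* The set $L_{<i}$ is connected, because any excursion of a path into $L_{\ge i}$ can be rerouted through $L_{i-1}$ by property 2. Apply Lemma 2 to $G/(F_1\cup F_2)$. Take for $X$ the image of $L_{<i}$, and for the $Y_j$ the images of the components of $G[L_{>i}]$. ∎

Let $P$ be a connected plane multigraph. Two vertices are *cofacial* if they lie on a common face. The terms *face distance* and *face-connected* refer to the graph that joins cofacial vertices. Let $P^+$ be obtained from $P$ by placing a new vertex in each face and joining it to every corner of that face. We call the new edges *spokes*.

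**Lemma 4.** *Let $K$ be a nonempty face-connected set in $P$, and let $L_i$ be the set of vertices at face distance $i$ from $K$. Then $P\odot K$ is planar, and $(L_i)$ is a layering.*

*Proof.* Some tree of spokes contains $K$ and no other vertex of $P$. Contracting it in $P^+$ shows that $P\odot K$ is planar.

Property 1 holds because adjacent vertices are cofacial. For property 2, it suffices to show that $U\cap L_i$ is connected for every component $U$ of $P[L_{\ge i}]$ with $i\ge1$.

The vertices of $L_{<i}$ and the open faces incident with them form a connected subset of the sphere that avoids $P[U]$. This subset lies in one face $\varphi$ of $P[U]$. Hence every vertex of $U\cap L_i$ is on the boundary of $\varphi$.

Conversely, a vertex $u$ on the boundary of $\varphi$ is incident with a face $f\subseteq\varphi$ of $P$. If $f$ had no vertex in $L_{<i}$, its connected boundary would lie in $P[U]$, and so $f=\varphi$. This is impossible because $\varphi$ contains $K$. Hence $u\in L_i$.

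Thus $U\cap L_i$ is the vertex set of a face boundary of the connected plane multigraph $P[U]$, and is therefore connected. ∎

The preimages of these layers form a layering of $G$ in the two cases we need: when $P$ is a contraction of $G$, and when $G$ is connected, $P=G\odot B$ and $K=\{z\}$.

## 4. Small representatives

A *rooted graph* is a graph $R$ with a set $B$ of labelled vertices, its *roots*. A *rooted minor* of $R$ is a graph with the same roots that has a minor model in $R$ in which the branch set of each root contains that root. Isomorphisms of rooted graphs fix the roots.

A *context* is a pair $(\rho,Q)$, where $\rho$ is a partition of $B$ and $Q$ is a graph that shares with $R/\rho$ exactly the classes of $\rho$ as vertices. Put $R[\rho,Q]=(R/\rho)\cup Q$. Two graphs $R,R'$ with the same roots are *equivalent* if, in every context, $R[\rho,Q]$ is planar exactly when $R'[\rho,Q]$ is.

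If $R'$ is a rooted minor of $R$, then $R'[\rho,Q]$ is a minor of $R[\rho,Q]$. We use two simple facts.

* **(E1)** Let $R''$ be a rooted minor of $R'$, and $R'$ a rooted minor of $R$. If $R''$ is equivalent to $R$, then so is $R'$.
* **(E2)** Let $R=R_1\cup R_2$, and give $R_1$ a root set that contains $V(R_1)\cap(B\cup V(R_2))$. Replacing $R_1$ by an equivalent rooted minor gives an equivalent rooted minor of $R$. This holds because $R_2$ and a context for $R$ together form a context for $R_1$.

**Lemma 5.** *There is a positive integer $c$ such that every planar rooted graph $R$ with $t\ge1$ roots has an equivalent rooted minor of size at most $ct$. This minor and its model can be computed in time $2^{O(\|R\|)}$.*

*Proof.* Whenever $R=R_1\cup R_2$ with $R_1,R_2$ edge-disjoint, call $R_1$, rooted at $V(R_1)\cap(B\cup V(R_2))$, a *part* of $R$. We apply two rules exhaustively. The constant $t_0$ is chosen below.

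* **Rule 1.** Replace a part with at most $t_0$ roots by a smaller equivalent rooted minor.
* **Rule 2.** Let $X,C,Y$ be disjoint connected sets such that $|Y|\ge2$, the set $C\cup Y$ contains no root, $N(Y)\subseteq C$, and $N(C)\subseteq X\cup Y$. Contract $Y$.

*The rules preserve equivalence.* For Rule 1 this is (E2). For Rule 2, let $G=R[\rho,Q]$ and suppose that $G/Y$ is planar. Let $X'$ be the component of $G-C-Y$ that contains the image of $X$. The component of $G/X'$ containing $C\cup Y$ is a subgraph of the planar graph $R/X$. Every other component is a minor of $G/Y$. So $G/X'$ is planar, and $G$ is planar by Lemma 2.

*Running time.* Call a context *small* if $Q$ has at most six vertices besides the classes of $\rho$. If a rooted minor $R'$ of $R$ is not equivalent to $R$, then a small context distinguishes them. Indeed, take a context with $R'[\rho,Q]$ planar, and a Kuratowski subdivision in $R[\rho,Q]$. Delete the unused edges and unused non-root vertices of $Q$, and suppress its non-root vertices of degree two. The resulting context is small and still distinguishes the two graphs.

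So equivalence in Rule 1 can be checked with a constant number of planarity tests. Both rules can be applied by exhaustive search in time $2^{O(\|R\|)}$, and each application decreases the size.

It remains to bound the size of a planar rooted graph that is *irreducible*, meaning that neither rule applies. Note that parts of irreducible graphs are irreducible.

*Few roots.* Planar graphs with $t$ roots are well-quasi-ordered by rooted minors. To see this, attach a clique $K_{4+i}$ at the $i$-th root, sharing only that root, and apply (P6). The cliques are the only nonplanar blocks. Considering them from the largest down shows that the $i$-th clique must be modelled on the $i$-th clique, and this gives a rooted minor.

Suppose there were infinitely many irreducible graphs with $t\le t_0$ roots. Infinitely many would agree on all small contexts. One of these would be a proper rooted minor of another, and Rule 1 would apply to the latter. So irreducible graphs with at most $t_0$ roots have size at most some integer $c=c(t_0)$.

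*Treewidth.* Let $R$ be irreducible with $t\ge1$ roots. Suppose it has a $g\times g$ grid minor, where $g=5(\lfloor\sqrt t\rfloor+1)+2$. Extend the branch sets so that they cover their component of $R$. The grid is a subdivision of a 3-connected graph, so its embedding is unique. Since $R$ is planar, adjacent branch sets therefore correspond to cofacial grid vertices.

Some $5\times5$ subgrid avoids the boundary of the grid and has no root in its branch sets. Let $Y$ be the union of its nine central branch sets, $C$ the union of its other sixteen, and $X$ the union of all remaining branch sets. Then Rule 2 applies, a contradiction. By (P3), $\operatorname{tw}(R)+1\le a\sqrt t$ for an absolute constant $a$ that does not depend on $t_0$.

*Many roots.* Put $h(t)=t-20a\sqrt t$. Choose $t_0\ge3$ so that $h(t)\ge1$ for $t\ge t_0/3$, and $a\sqrt t<t/3$ for $t>t_0$. We show by induction that $\|R\|\le c\,h(t)$ for $t\ge t_0/3$. This is clear for $t\le t_0$.

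For $t>t_0$, fact (P3) splits $R$ into two parts whose numbers of roots satisfy
$$t/3\le t_i\le 2t/3+a\sqrt t<t,\qquad t_1+t_2\le t+2a\sqrt t .$$
Therefore
$$\|R\|\le c\,\bigl(h(t_1)+h(t_2)\bigr)\le c\,\bigl(t+2a\sqrt t-40a\sqrt{t/3}\bigr)\le c\,h(t).$$
So $\|R\|\le ct$ for every $t\ge1$. ∎

## 5. Frames

Let $\sigma$ be a partition of a nonempty set $B\subseteq V(G)$. In $G\odot B$, *label* each edge-end at $z$ by the class of $\sigma$ that contains its original endpoint.

A *$p$-frame* of $(G,\sigma)$ consists of:

* a plane embedding of $G\odot B$;
* a division of the cyclic sequence of edge-ends at $z$ into at most $p$ intervals;
* for each interval, a *palette* of at most three classes that includes all labels in the interval.

A $p$-frame for $\sigma$ gives a $p$-frame for every coarsening of $\sigma$.

**Lemma 6 (counting).** *Suppose $(G,\sigma)$ has a $p$-frame.*

*(a) From $\sigma$ and the sequence of palettes one can list, in time $2^{O(p+k)}|B|^{O(1)}$, a family of $2^{O(p+k)}$ coarsenings of $\sigma$ that contains $\sigma\vee(F|B)$ for every set $F$ of at most $k$ edges.*

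*(b) The graph $G/\sigma$, rooted at the classes of $\sigma$, has $2^{O(p+s)}$ rooted minors of size at most $s$, up to isomorphism.*

*Proof.* Select at most $\ell$ edge-ends at $z$ and read their labels in order. The resulting sequence is determined by the number of ends selected from each interval and by one palette entry for each end. So it belongs to an explicit list of at most
$$\binom{\ell+p}{p}3^\ell=2^{O(p+\ell)}\tag{1}$$
sequences.

(a) The edges of $F$ have at most $2k$ ends at $z$. Call two of these ends related if they belong to the same loop, or if their edges lead into the same component of the graph formed by $F$ on $V(G)\setminus B$. Two related ends lie on a cycle through $z$. Cycles that come from different classes of this relation share only $z$, so they cannot cross at $z$.

The relation is therefore a non-crossing partition, for which there are at most $4^{2k}$ possibilities. Merging the labels of related ends gives $\sigma\vee(F|B)$. It thus suffices to enumerate the label sequences and the non-crossing partitions.

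(b) View $G/\sigma$ as a multigraph with the same edges as $G$. Take a model of a rooted minor $R$ with one edge for each edge of $R$ and a minimal tree for each vertex. Delete everything else, and contract all tree edges that are not incident with a root. Call the result $R^*$.

By minimality, each component obtained by deleting a root from its tree contains an end of an edge representing an edge of $R$. Hence at most $2s$ tree edges remain, and $\|R^*\|=O(s)$. The graph $R$ is obtained by contracting a subset of $E(R^*)$, so it suffices to count the graphs $R^*$.

Perform the same deletions and contractions in the embedding of $G\odot B$. They preserve the order of the surviving ends at $z$. We can recover $R^*$ from the resulting rotation system, with $z$ and its first end marked, and from the sequence of labels at $z$. By (P5) and (1), there are $2^{O(p+s)}$ possibilities. ∎

From now on $k\ge1$. An *anchor* of $G$ is a nonempty set $Z$ of at most $18k$ vertices such that $G\odot Z$ is planar.

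**Lemma 7 (finding a frame).** *Given a connected graph $G$ and an anchor $Z$, one can compute in time $2^{O(k)}\|G\|$ a list of $2^{O(k)}$ triples $(B,\pi,\Phi)$. In each triple, $|B|=O(k)$, $\pi$ is a partition of $B$, and $\Phi$ is an $O(k)$-frame of $(G,\pi)$. For every solution $F$ with $|F|\le k$, some triple has $\pi=F|B$.*

*Proof.* Fix such an $F$ and write $\sim$ for $\sim_F$. We describe a procedure that guesses $O(k)$ bits and succeeds when all its guesses are correct. The algorithm tries all guesses. It abandons a branch if a bound proved below is exceeded or a required embedding does not exist.

The procedure maintains a partition $\sigma$, initially the partition of $Z$ into singletons. With correct guesses, vertices in the same class of $\sigma$ are always $\sim$-equivalent.

**Step 1: marking.** Let $T$ be a depth-first search forest of $H=G-Z$. Process its vertices in postorder. For a vertex $v$, let $T_v$ consist of $v$ and those descendants that can be reached from $v$ in $T$ without entering a marked vertex.

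While $T_v$ has neighbours in three different classes of $\sigma$, pick three such neighbours and guess which of them are equivalent. If two are equivalent, merge their classes and repeat. Otherwise mark $v$ and move to the next vertex.

Let $M$ be the set of marked vertices. The sets $T_v$ with $v\in M$ are disjoint and connected, and each has three pairwise inequivalent neighbours in $Z$. At most $2k$ of these sets are touched by $F$. Contracting the others in $G/F$ and applying (P2) gives
$$|M|\le2k+2|Z|=O(k).$$
There are fewer than $|Z|$ merges, so this step guesses $O(k)$ bits. At its end, every component of $T-M$ has neighbours in at most two classes of $\sigma$.

**Step 2: a frame for the core.** Consider a component $D$ of $T-M$ that has a neighbour in $Z$. Call $D$ *loose* if $N_H(D)$ is empty or consists only of the parent of the top vertex of $D$. Otherwise call $D$ *active*.

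We claim that there are at most $3|M|$ active sets. At most $|M|$ of them contain the parent of a marked vertex. Any other active set $D$ consists of a vertex and all its descendants, so its neighbours in $H$ are ancestors of that vertex. Since $D$ is not loose, it hangs from some $y\in M$ and is also adjacent to a proper ancestor of $y$.

Three such sets with the same $y$ would give a $K_{3,3}$ minor in $G\odot Z$. Its other three branch sets would be $\{y\}$, $\{z\}$, and the path of proper ancestors of $y$. So there are at most two for each $y$, which proves the claim.

Let $Y$ be the set of marked vertices that have a neighbour in $Z$ or in a loose set. Put $B=Z\cup Y$, and add the vertices of $Y$ to $\sigma$ as singletons. A *piece* is one of the following:

* a loose set together with all its incident edges;
* a single edge with one end in $Z$ and the other in $B$.

The *attachments* of a piece are its vertices in $B$. At most one of them lies in $Y$, and they meet at most three classes of $\sigma$. Let $G_0$ be obtained from $G$ by deleting the loose sets and the single-edge pieces.

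Fix an embedding of $G\odot Z$. In the induced embedding of $G_0\odot Z$, every edge at $z$ leads to an active set. The active sets are disjoint and connected, so they induce a non-crossing partition of the ends at $z$. A non-crossing partition with $q$ classes has at most $2q$ maximal runs. Hence the ends form at most $6|M|$ intervals, each with at most two labels.

For each $y\in Y$, choose a $y$–$z$ path inside a piece. Different vertices of $Y$ use different pieces. Keep these paths in the embedding along with $G_0\odot Z$, and contract them. Each contraction inserts the ends at $y$ as one consecutive block, which adds at most two intervals. We obtain an $O(k)$-frame of $(G_0,\sigma)$.

We also need that each piece is planar after all its attachments are identified. This is clear unless the piece comes from a loose set $D$ hanging from some $y\in Y$. In that case $T_y$ has three pairwise inequivalent neighbours in $Z$, and at most two of them are adjacent to $D$. So there is a path from $y$ to $Z$ through $T_y\setminus D$. Contracting this path in $G\odot Z$ proves the assertion.

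**Step 3: finding $\pi=F|B$.** Call a piece *touched* if it comes from a loose set touched by $F$. At most $2k$ pieces are touched. Let $\Gamma$ be the graph on the classes of $\pi$ in which two classes are adjacent if they contain attachments of a common untouched piece.

The graph $\Gamma$ is planar. Indeed, in $G/F$ contract each untouched loose set to a vertex. This vertex has degree at most three, and replacing it by a clique on its neighbours preserves planarity. The resulting graph contains $\Gamma$.

Fix a proper 6-colouring of $\Gamma$. For each vertex of $B$, guess the colour of its class. Now go through the pieces once. Suppose the current piece has two attachments of the same colour in different classes of $\sigma$. Then guess which of the at most three $\sigma$-classes met by the piece are equivalent, and merge accordingly.

Whenever such a guess is made for an untouched piece, a merge occurs, because the colouring is proper. So there are at most $|B|+2k$ of these guesses. Afterwards, any two equivalent attachments of a piece lie in the same class of $\sigma$.

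A path between two vertices of $B$ with no internal vertex in $B$ lies in $G_0$ or in a single piece. Consequently
$$\pi=\sigma\vee\bigl((F\cap E(G_0))|B\bigr).$$
By Lemma 6(a), applied to $G_0$, the partition $\pi$ lies in a computable list of $2^{O(k)}$ partitions. Guess it.

**Step 4: reinserting the pieces.** Group the pieces by the set of $\pi$-classes that they meet. For an untouched piece, this set is a clique of $\Gamma$. Since $\Gamma$ is 5-degenerate, it has $O(|B|)$ cliques. So there are $O(k)$ groups, including those of the touched pieces.

Embed each piece with its attachments identified. Glue these embeddings at $z$ into one corner of the frame of $G_0$, placing the pieces of each group consecutively. Each group forms one interval with at most three labels. This gives an $O(k)$-frame of $(G,\pi)$.

Apart from producing the list in Step 3, each branch takes time $k^{O(1)}\|G\|$. In Step 1, for example, it suffices to maintain the sets $N(T_v)\cap Z$. ∎

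## 6. Solving an instance with an anchor

**Lemma 8.** *Given a connected graph $G$ and an anchor, one can solve $(G,k)$ in time $2^{O(k)}\|G\|$.*

*Proof.* We may assume that $G$ has an edge. We run a procedure on every triple $(B,\pi_0,\Phi)$ from Lemma 7. The procedure outputs only solutions of size at most $k$. If some solution $F$ with $|F|\le k$ has $F|B=\pi_0$, it outputs one of size at most $|F|$. Taking the best output over all triples then solves $(G,k)$.

**Truncation.** Take the layering of $G$ given by face distance from $z$ in $\Phi$, so that $L_0=B$. Put $d=2k+2$ and $G^\circ=G/E_{>d}$.

Let $F$ be a solution of $G^\circ$ with $|F|\le k$, viewed as an edge set of $G$. Some layer $L_i$ with $2\le i\le d$ is not touched by $F$. Put $F_1=F\cap E_{<i}$. Then $F_1\cup E_{>i}$ is a solution, since it contains $F\cup E_{>d}$. Also $E_{<i}$ is a solution, since $L_{<i}$ is connected and $G/L_{<i}$ is a minor of $G\odot B$. By Lemma 3, $F_1$ is a solution of $G$, and hence so is $F$.

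Conversely, a solution of $G$ with at most $k$ edges maps to a solution of $G^\circ$. It induces the same partition on $B$, because its components that meet $B$ stay within layers $0,\dots,k$.

We may therefore replace $G$ by $G^\circ$. Performing the contractions in $\Phi$ does not change the ends at $z$. So we still have an $O(k)$-frame, and now every vertex of $P=G\odot B$ has face distance at most $d+1$ from $z$.

**A tree decomposition with a frame at every bag.** We adapt the standard construction for planar graphs of small radius (see [8]). Let $T$ be a breadth-first spanning tree of $P^+$, rooted at $z$, that uses only spokes. Its depth is $O(k)$. Every face of $P^+$ is a triangle with exactly one side on an edge of $P$. The duals of the edges outside $T$ form a tree $\mathcal T$ on these triangles, with maximum degree at most three.

For a triangle $t$, let $T(t)$ be the union of the paths in $T$ from its corners to $z$. Put
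$$B_t=B\cup\bigl(V(T(t))\cap V(G-B)\bigr).$$
Each edge of $G$ has both ends in the bag of an incident triangle. Assign it to one such triangle, so that each triangle receives at most one edge.

For $v\notin B$, the triangles with $v\in B_t$ are those with a corner in the subtree of $T$ rooted at $v$. Walking around this subtree shows that they are connected in $\mathcal T$. Thus $(\mathcal T,(B_t))$ is a tree decomposition of width $O(k)$ with $O(\|G\|)$ nodes.

Let $\sigma_t$ extend $\pi_0$ to $B_t$ by singletons. Contract $T(t)$ in $P^+$, and delete the other spokes and face vertices. This gives an embedding of $G\odot B_t$ in which the order at $z$ is obtained by walking around $T(t)$.

The walk passes through $O(k)$ angles of $T(t)$. An angle at a vertex $v\in V(G-B)$ contributes ends with the single label $\{v\}$. An angle at a face vertex contributes nothing. The angles at $z$ cut the old intervals in $O(k)$ places. So $(G,\sigma_t)$ has an $O(k)$-frame. Once the ends around every vertex of $P^+$ have been numbered, its palettes can be computed in time $k^{O(1)}$.

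By Lemma 6(a), we can compute in time $2^{O(k)}$ a family $\Pi_t$ of $2^{O(k)}$ coarsenings of $\sigma_t$ such that
$$|F|\le k\ \text{ and }\ F|B=\pi_0\quad\Longrightarrow\quad F|B_t\in\Pi_t.\tag{2}$$

**Records.** Root $\mathcal T$ at a leaf. Let $G_t$ consist of the vertices in the bags at or below $t$ and the edges assigned to those nodes. A *record* at $t$ is a triple $(\pi,F,R)$ such that:

* $\pi\in\Pi_t$;
* $F\subseteq E(G_t)$, $|F|\le k$, and $F|B_t$ refines $\pi$;
* $R$ is a planar rooted minor of $G_t/(F,\pi)$, with the classes of $\pi$ as roots, that is equivalent to $G_t/(F,\pi)$ and has size at most $c|B_t|$.

The partition $\pi$ stands for the partition that the complete solution will induce on $B_t$. Since $R$ is a rooted minor of $G/\pi$, Lemma 6(b) shows that there are only $2^{O(k)}$ possibilities for $R$, given $t$ and $\pi$.

**Generating records.** We work from the leaves up. At $t$, choose $\pi\in\Pi_t$ and a stored record $(\pi_s,F_s,R_s)$ for each child $s$. Let $F$ be the union of the sets $F_s$, with or without the edge assigned to $t$. We require that $|F|\le k$, and that the equivalence relation generated by $F$ and $\pi$ induces exactly $\pi$ on $B_t$ and exactly $\pi_s$ on each $B_s$.

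Under these conditions, $G_t/(F,\pi)$ is the union of the graphs $G_s/(F_s,\pi_s)$, the classes of $\pi$, and at most one further edge between these classes. Each graph $G_s/(F_s,\pi_s)$ meets the other terms only in its own roots. Replace it by $R_s$. By (E2), the result is an equivalent rooted minor of $G_t/(F,\pi)$, and it has size $O(k)$. If it is nonplanar, discard this choice. Otherwise reduce it by Lemma 5 to obtain a record $(\pi,F,R)$.

**Pruning records.** We use the rank-based method of [5]. Fix one representative in each class of $\pi$. For a partition $\rho$ that refines $\pi$, define a vector $w_\rho$ over $\mathrm{GF}(2)$, indexed by the subsets $S\subseteq B_t$ that contain no representative. Put $w_\rho(S)=1$ exactly when $S$ is a union of classes of $\rho$.

For two such partitions $\rho,\rho'$, the number of common nonzero coordinates is $2^{|\rho\vee\rho'|-|\pi|}$, where $|\cdot|$ counts classes. Hence
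$$\langle w_\rho,w_{\rho'}\rangle=1\iff\rho\vee\rho'=\pi.\tag{3}$$

Group the generated records by $\pi$, by $|F|$, and by the isomorphism type of $R$. From each group, store a subfamily whose vectors $w_{F|B_t}$ form a basis for the span of the group's vectors. There are $2^{O(k)}$ groups, and at most $2^{|B_t|}$ records are stored from each. Since a node has at most two children, each node takes time $2^{O(k)}$.

**Correctness.** We prove the following by induction on $t$.

*Claim. Let $F^*$ be a solution with $|F^*|\le k$ and $F^*|B=\pi_0$, and put $\pi=F^*|B_t$. Then there is a stored record $(\pi,F,R)$ at $t$ such that $(F^*\setminus E(G_t))\cup F$ is a solution of size $|F^*|$ that induces $\pi$ on $B_t$.*

A replacement of this kind does not change $\sim_{F^*}$ on $B_t\cup(V(G)\setminus V(G_t))$. On that set, the relation is generated by $\pi$ and $F^*\setminus E(G_t)$. We can therefore apply the claim to the children of $t$ one after another. So we may assume that, for each child $s$, some stored record has first two entries $F^*|B_s$ and $F^*\cap E(G_s)$.

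Put $F=F^*\cap E(G_t)$ and $F^{\rm out}=F^*\setminus F$. By (2), $\pi\in\Pi_t$. On $V(G_t)$, the relation generated by $F$ and $\pi$ is $\sim_{F^*}$. Moreover,
$$G/F^*=G_t/(F,\pi)\ \cup\ Q,$$
where $Q$ depends only on $F^{\rm out}$ and $\pi$, and the two graphs share only the classes of $\pi$ as vertices. Hence a record $(\pi,F,R)$ is generated.

We have $(F|B_t)\vee(F^{\rm out}|B_t)=\pi$. By (3) and linearity, some stored record $(\pi,\widetilde F,R)$ from the same group satisfies $(\widetilde F|B_t)\vee(F^{\rm out}|B_t)=\pi$. So $\widetilde F\cup F^{\rm out}$ induces $\pi$ on $B_t$, and
$$G/(\widetilde F\cup F^{\rm out})=G_t/(\widetilde F,\pi)\ \cup\ Q.$$
This graph is planar, because $G_t/(\widetilde F,\pi)$ and $G_t/(F,\pi)$ are both equivalent to $R$. Also $|\widetilde F|=|F|$. This proves the claim.

At the root we have $G_t=G$. Output a smallest $F$ among the stored records with $F|B_t=\pi$, if there is one. For such a record, $G/F=G/(F,\pi)$ is equivalent to a planar graph, so $F$ is a solution. The claim gives the required bound on its size. ∎

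## 7. Compression

**Lemma 9.** *Given a connected graph $G$ and any solution $F_0$, one can solve $(G,k)$ in time $(|F_0|+1)\,2^{O(k)}\|G\|$.*

*Proof.* We may assume that $F_0$ is a forest. Start from the planar graph $G/F_0$ and uncontract the edges of $F_0$ one at a time, maintaining a minimum solution. If the optimum ever exceeds $k$, reject. It therefore suffices to solve $(G,k)$ in time $2^{O(k)}\|G\|$ when we are given an edge $e$ and a minimum solution $F'$ of $G/e$ with $|F'|\le k$.

Fix an embedding of $P=G/(F'\cup\{e\})$.

**The change is local.** Suppose that $F$ is a minimum solution of $G$ and $|F|\le k$. Let $W$ be the set of images in $P$ of the ends of the edges in $F\cup F'\cup\{e\}$. Then $|W|\le3k+1\le4k$.

Let $K$ initially consist of the image of $e$. While some $w\in W\setminus K$ has face distance at most two from $K$, add $w$ and at most one intermediate vertex, keeping $K$ face-connected. At the end, $|K|\le8k$.

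Take the layering of $G$ obtained from $K$ by Lemma 4. Its layers $L_1$ and $L_2$ are not touched by $F\cup F'\cup\{e\}$. So each of these edges lies within $L_0$ or within $L_{>2}$, and $e$ lies within $L_0$. Split $F=F_{\rm in}\cup F_{\rm out}$ and $F'=F'_{\rm in}\cup F'_{\rm out}$ accordingly. By Lemma 3 with $i=2$, both
$$F_{\rm in}\cup F'_{\rm out}\qquad\text{and}\qquad\{e\}\cup F'_{\rm in}\cup F_{\rm out}$$
are solutions of $G$. Since $F'$ is minimum for $G/e$, the second solution shows that $|F'_{\rm out}|\le|F_{\rm out}|$. So the first is a minimum solution of $G$, and
$$\operatorname{opt}(G)=|F'_{\rm out}|+\operatorname{opt}(G/F'_{\rm out}).\tag{4}$$

**The algorithm.** Try every subset $F''\subseteq F'$. Call the images in $P$ of the edges of $(F'\setminus F'')\cup\{e\}$ *terminals*. Compute their pairwise face distances by breadth-first searches along spokes. Take a minimum spanning tree of the terminals in this metric, and expand its edges into shortest paths. This gives a face-connected set $K'$ that contains all terminals. If $|K'|>16k$, discard $F''$.

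Otherwise let $Z$ be the preimage of $K'$ in $G/F''$. Then $|Z|\le16k+(k+1)\le18k$. The multigraphs $(G/F'')\odot Z$ and $P\odot K'$ differ only in loops and parallel edges. By Lemma 4, $Z$ is therefore an anchor of $G/F''$. Solve $(G/F'',k)$ by Lemma 8, and add $F''$ to the solution found, if any.

Return the smallest solution obtained if it has size at most $k$, and reject otherwise.

For $F''=F'_{\rm out}$, all terminals lie in the face-connected set $K$. Walking around a spanning tree of $K$ shows that the minimum spanning tree has weight at most $2(|K|-1)$. So $|K'|\le16k$, and this choice is not discarded. By (4), it gives a minimum solution. ∎

Taking a spanning tree for $F_0$ already gives a $2^{O(k)}n^{O(1)}$ algorithm. For linear time, we need a solution $F_0$ of size polynomial in $k$.

## 8. Linear time

Let $c$ be the constant of Lemma 5.

**Lemma 10.** *There is a constant $\gamma$ with the following property. Given $k\ge1$ and a graph $G$ with $n\ge\gamma k^2$ vertices, one can in time $O(\|G\|)$ either conclude that $\operatorname{opt}(G)>k$, or find at least $n/(\gamma k)$ pairwise disjoint and pairwise non-adjacent sets $U\subsetneq V(G)$ with*
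$$c\,|N(U)|<|U|\le\gamma k.$$

We call these sets *chunks*. They need not be connected.

*Proof.* Put $\varepsilon=1/(12(1+26c))$. Choose an integer $\alpha>2$ with $14/(\alpha-2)\le\varepsilon/2$. Take $r_0$ from (P4), and put $r=r_0(1+6/\varepsilon)$. We take $\gamma$ sufficiently large in terms of these constants.

**The construction.** Let $A$ consist of the $\alpha k$ vertices of largest degree, and put $G'=G-A$. Call a connected set $D$ of $G'$ *tiny* if $|N_{G'}[D]|\le r$. A tiny set has at most $r$ vertices, each of degree less than $r$ in $G'$. So every vertex lies in $O(1)$ tiny sets. We list all tiny sets and radix-sort them by their neighbourhoods in $G'$, in linear time.

Tiny sets with the same neighbourhood $N$ are distinct components of $G'-N$, so they are disjoint. Pack them greedily into *bundles*, closing a bundle as soon as it has more than $2c|N|$ vertices. The sets left over contain at most $2c|N|$ vertices in total. Each bundle has at most $(2c+1)r$ vertices. If the bundles, over all $N$, cover fewer than $n/2$ vertices, report that $\operatorname{opt}(G)>k$.

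Otherwise there are $\Omega(n)$ bundles, and each meets or is adjacent to $O(1)$ others. Greedily select $\Omega(n)$ bundles that are pairwise disjoint and non-adjacent. Form chunks as disjoint unions of $2c|A|$ selected bundles each. There are $\Omega(n/k)$ chunks, each of size $O(k)$. Every chunk satisfies $|U|\ge2c|A|$ and $|U|>2c|N_{G'}(U)|$. Hence
$$|U|>c\,\bigl(|A|+|N_{G'}(U)|\bigr)\ge c\,|N_G(U)|.$$

**The rejection is correct.** Suppose that $F$ is a solution with $|F|\le k$, and let $S_0$ be the set of ends of its edges. Then $|S_0|\le2k$ and $G-S_0$ is planar.

The set $A\setminus S_0$ has at least $(\alpha-2)k$ vertices, and their degrees sum to at most $6n+2\alpha k^2\le7n$. So every vertex outside $A$ has degree at most $7n/((\alpha-2)k)$. It follows that $S_1=N_{G'}[S_0\setminus A]$ satisfies
$$|S_1|\le2k+\frac{14n}{\alpha-2}\le\varepsilon n.$$

The graph $H=G'-S_0$ is planar. Let $S_2$ be the set given by (P4) for $H$, and let $S_3$ be the set of vertices of degree greater than $6/\varepsilon$ in $H$. Put $S=S_1\cup S_2\cup S_3$, so that $|S|\le3\varepsilon n$. Every component of $G'-S$ has the same neighbourhood in $G'$ as in $H$, and is tiny.

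The *distinct* neighbourhoods of these components have total size at most $13|S|$:

* those of size at least three contribute at most $6|S|$, by (P2);
* those of size two are the edges of a planar graph on $S$, and contribute at most $6|S|$;
* those of size one contribute at most $|S|$.

So the number of vertices in no bundle is at most
$$|A|+|S|+26c|S|\le\alpha k+n/4\le n/2.$$
The algorithm therefore does not reject. ∎

### Proof of Theorem 1

A contraction removes fewer than $n$ edges. So we may reject any instance with more than $(k+3)n$ edges, and we do so in every recursive call as well. Since $\operatorname{opt}$ is additive over components, we may assume that $G$ is connected.

If $k=0$, test planarity. If $n<4\gamma k^2$, apply Lemma 9 with a spanning tree as $F_0$.

Otherwise apply Lemma 10. Unless it rejects, we obtain $q\ge n/(\gamma k)\ge4k$ chunks. Every edge touches at most one chunk. For a chunk $U$, let $J_U$ be the graph on $N[U]$ formed by the edges with an end in $U$, rooted at the nonempty set $N(U)$. Test each $J_U$ for planarity.

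In each of the two cases below we make one recursive call. If that call rejects, we reject. Otherwise we construct a solution $F_0$ of size $k^{O(1)}$ and finish with Lemma 9.

**Case A: at least $k+1$ of the graphs $J_U$ are nonplanar.** Fix $k+1$ such chunks. For each of them, and each pair of vertices of $N(U)$ at distance at most $k$ in $G$, take a shortest path between the two vertices. Let $F_1$ be the set of all edges of these paths. Then $|F_1|=k^{O(1)}$.

Suppose that $F$ is a solution with $|F|\le k$. One of the fixed chunks $U$ is not touched by $F$. Then $a\sim_F b$ for some distinct $a,b\in N(U)$, since otherwise $J_U$ would be a subgraph of $G/F$. So $F$ and $F_1$ both contain an $a$–$b$ path. Remove from $F$ one edge of its $a$–$b$ path. The ends of that edge are still connected through the rest of $F$ together with $F_1$. Therefore $\operatorname{opt}(G/F_1)\le k-1$.

Solve $(G/F_1,k-1)$ recursively. If the call returns $F'$, put $F_0=F_1\cup F'$.

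**Case B: at least $q-k\ge q/2$ of the graphs $J_U$ are planar.** For each such $U$, Lemma 5 gives, in time $2^{O(k)}$, an equivalent rooted minor of $J_U$ with at most $c|N(U)|<|U|$ vertices. Every component of $J_U$ contains a root, so we can extend the branch sets to cover $J_U$. Some branch set then contains an edge $e_U$. By (E1), $J_U/e_U$ is equivalent to $J_U$.

Let $E'$ be an edge set that does not touch $U$. Then $G/E'$ and $G/(E'\cup\{e_U\})$ arise by placing $J_U$ and $J_U/e_U$ in the same context. Hence
$$E'\cup\{e_U\}\text{ is a solution}\quad\Longrightarrow\quad E'\text{ is a solution}.\tag{5}$$

Let $F_1$ be the set of all the edges $e_U$. Each of them has an end that lies on no other edge of $F_1$. So $G/F_1$ has at most $(1-\frac1{2\gamma k})n$ vertices. Also $\operatorname{opt}(G/F_1)\le\operatorname{opt}(G)$.

Solve $(G/F_1,k)$ recursively. If the call returns $F'$, then $F'\cup F_1$ is a solution of $G$. By (5), we can remove from it, one at a time, every edge $e_U$ whose chunk is not touched by $F'$. At most $k$ chunks are touched by $F'$, so the remaining solution $F_0$ has at most $2k$ edges.

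**Running time.** Apart from its recursive call, a call on an $n'$-vertex graph takes time $2^{O(k)}n'$. The calls form a single chain. Case A occurs at most $k$ times. Each occurrence of Case B multiplies the number of vertices by at most $1-\frac1{2\gamma k}$. So the numbers of vertices in all calls sum to $O(kn)$, and the total time is $2^{O(k)}n$. ∎

## 9. A complementary lower bound

**Proposition 11.** *Set Cover with a universe of size $u$ reduces in polynomial time to Planar Contraction with $k\le2u$.*

*Proof.* Let $h\le u$ be the number of sets allowed, and put $k=u+h$. Take the incidence graph of sets and elements, and add a vertex $v$ adjacent to all set vertices. For each element $x$, add a *gadget*: a copy of $K_5$ on $v$, $x$ and three new vertices, with every edge replaced by a path of length $k+1$.

A cover by at most $h$ sets gives a tree with at most $k$ edges that contains $v$ and all elements. Contract this tree. The remaining set vertices become leaves, and each gadget becomes planar. These graphs share a single vertex, so the result is planar.

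Conversely, let $F$ be a solution with $|F|\le k$. Then $v\sim_F x$ for every element $x$, since otherwise the gadget of $x$ would remain a subdivision of $K_5$. The connecting paths are too short to pass through a gadget. So $F$ contains a tree on $v$, all $u$ elements, and at most $h$ set vertices. These sets form a cover. ∎

So a $2^{o(k)}n^{O(1)}$ algorithm would solve Set Cover in time $2^{o(u)}$ times a polynomial. Moreover, Set Cover parameterized by $u$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [6]. Since both problems are NP-complete, the same holds for Planar Contraction parameterized by $k$.
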